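\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}

\title{Weighted additive spanners by halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
La and Le (2024) proved that every $n$-vertex weighted graph has (i) a $+6W$ spanner with $\tilde O(n^{4/3})$ edges and (ii) a $+2W$-subsetwise spanner with $\tilde O(n\sqrt{|S|})$ edges for each vertex set $S$. Here $W$ is the largest edge weight on the shortest path between the two vertices in question. Their proof combines random sampling at logarithmically many scales, constrained shortest paths, and a neighborhood theorem of Ahmed, Bodwin, Sahneh, Kobourov, and Spence (WG 2020).

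We give a short proof of both statements that uses no probability and no outside result. We add shortest paths greedily, and one double count shows that some path is always worth its cost. The resulting bounds are $O(n^{4/3}\log^{1/3}n)$ and $O(n\sqrt{|S|\log|S|})$. As a supplement, we show that replacing the double count by a known theorem on committee selection removes the logarithms, which answers the question of Ahmed et al.\ in its original form.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G=(V,E,w)$ be an undirected graph with $n$ vertices and nonnegative edge weights. For vertices $s$ and $t$, let $W_{st}$ be the largest edge weight on a shortest $s$-to-$t$ path. If there are several shortest paths, we take the smallest such value, which gives the strongest guarantee. A subgraph $H$ is a \emph{$+cW$-subsetwise spanner} for $S\subseteq V$ if
\[
d_H(s,t)\le d_G(s,t)+cW_{st}\qquad\text{for all } s,t\in S.
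\]
When $S=V$, we call $H$ a \emph{$+cW$ spanner}.

In unweighted graphs, additive stretch $+2$, $+4$, and $+6$ can be achieved with $O(n^{3/2})$~\cite{ACIM99}, $\tilde O(n^{7/5})$~\cite{Che13}, and $O(n^{4/3})$~\cite{BKMP05} edges, respectively, and subsetwise stretch $+2$ with $O(n\sqrt{|S|})$ edges~\cite{Pettie09,CGK13}. Abboud and Bodwin~\cite{AB17} proved that no constant additive stretch allows an exponent below $4/3$.

For weighted graphs, Ahmed et al.~\cite{ABSKS20} obtained stretch $+8W_{\max}$ with $O(n^{4/3})$ edges and subsetwise stretch $+4W_{\max}$ with $O(n\sqrt{|S|})$ edges, where $W_{\max}$ is the largest weight in $G$. They asked whether $8$ and $4$ can be lowered to $6$ and $2$. Elkin, Gitlitz, and Neiman~\cite{EGN21} reached $+(6+\eps)W$ and $+(2+\eps)W$, paying a factor $1/\eps$ in size. La and Le~\cite{LL24} removed the $\eps$, paying a polylogarithmic factor instead. Our purpose is to give a simpler proof of their main theorem \cite[Theorem~1]{LL24}, in the following slightly sharper form.

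\begin{theorem}\label{thm:main}
Every undirected, edge-weighted graph on $n\ge 2$ vertices has
\begin{itemize}
\item a $+6W$ spanner with $O(n^{4/3}\log^{1/3}n)$ edges;
\item a $+2W$-subsetwise spanner with $O(n\sqrt{|S|\log|S|})$ edges, for each $S\subseteq V$ with $|S|\ge2$.
\end{itemize}
\end{theorem}

The proof, in Sections~\ref{sec:prelim}--\ref{sec:2w}, is self-contained and gives a deterministic polynomial-time algorithm. We do not address the separate running-time results of~\cite{LL24}.

The logarithm enters the proof at a single step. Quoting a theorem of Jiang, Munagala, and Wang~\cite{JMW20} at that step gives exactly the unweighted bounds. To our knowledge this was not known before, even with $W_{\max}$ in place of $W$.

\begin{theorem}\label{thm:nolog}
The spanners of Theorem~\ref{thm:main} exist with $O(n^{4/3})$ and $O(n\sqrt{|S|})$ edges, respectively.
\end{theorem}

\subsection{Techniques}

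We start from the greedy algorithm of Knudsen~\cite{Knu14}, a simplification of the path buying of Baswana et al.~\cite{BKMP05}: keep a few edges at each vertex, and then add shortest paths for as long as some pair has too much stretch. Each added path brings many pairs of vertices closer together, so it suffices to limit how often one pair is charged. In unweighted graphs this is easy, because distances drop by at least $1$. In weighted graphs a drop can be arbitrarily small, and the extra $\eps W$ in~\cite{EGN21} is there to force large drops. The recent greedy construction of weighted $(\alpha,\beta)$-spanners by Tzalik~\cite{Tza26} also counts drops of a fixed size.

La and Le~\cite{LL24} avoided this obstacle by adapting the randomized construction of Woodruff~\cite{Woo10}. They group paths by the number of edges they lack, draw one random vertex set for each group and another for the endpoints, prove that these sets hit the necessary neighborhoods, and join them by shortest paths subject to an edge budget.

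We return to the greedy algorithm and change the measure of progress. For each pair of vertices we count \emph{how many candidate paths could still shorten its distance}. Adding a path from the better half of these candidates eliminates at least half of them, however small the drop in distance. Thus a pair is charged only $O(\log n)$ times, and averaging provides a path that is in the better half for many pairs at once. This replaces the groups, the samples, the hitting lemmas, and the budgeted paths. It is a relative of the classical halving argument for dominating sets in tournaments, which also underlies the logarithmic bound on Condorcet winning sets of Elkind, Lang, and Saffidine~\cite{ELS15}.

The other two ingredients come from earlier work, and we prove both. The count of improved pairs in Sections~\ref{sec:6w} and~\ref{sec:2w} is the triangle-inequality argument of~\cite{Knu14,EGN21}, with $\eps=0$. Lemma~\ref{lem:nbr} is the neighborhood theorem of Ahmed et al.~\cite{ABSKS20}, which~\cite{LL24} uses as a black box. Like the original proof, ours compares consecutive missing edges. Taking them two at a time yields disjoint neighborhoods directly, in place of an amortized count over three lemmas.

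\section{Preliminaries}\label{sec:prelim}

Graphs are simple and logarithms are base $2$. We write $|\pi|$ for the total weight of a path $\pi$, and $\pi(x,y)$ for its subpath between $x$ and $y$.

Fix an integer $d\ge1$. Each vertex $x$ selects its $d$ lightest incident edges, or all of them if it has fewer than $d$. Let $L(x)$ be the set of their other endpoints. The selected edges form a spanning subgraph $H_0$ with at most $nd$ edges, the \emph{$d$-light initialization} of~\cite{ABSKS20}. An edge is \emph{missing} if it is not in $H_0$. By construction,
\begin{equation}\label{eq:light}
\text{if $x$ is an endpoint of a missing edge $e$, then $|L(x)|=d$ and $w(x,v)\le w(e)$ for all $v\in L(x)$.}
\end{equation}
For a path $\pi$, let $\phi(\pi)$ be the number of its missing edges, and let $L(\pi)$ be the union of $L(x)$ over the endpoints $x$ of these edges.

For every two distinct vertices $s,t$ in the same component, we fix one path $\pi_{st}=\pi_{ts}$. Among the shortest $s$-to-$t$ paths whose edges all weigh at most $W_{st}$, it is one with the fewest missing edges. Vertices in different components impose no constraint on a spanner.

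\begin{lemma}[cf.~\cite{ABSKS20}]\label{lem:nbr}
Every path $\pi=\pi_{st}$ satisfies $|L(\pi)|\ge d\,\phi(\pi)/3$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_\ell$ be the missing edges in order along $\pi$. By~\eqref{eq:light} we may assume $\ell\ge2$. For $1\le i\le\lfloor \ell/2\rfloor$, take the lighter of $e_{2i-1}$ and $e_{2i}$, and let $z_i$ be its endpoint that lies between the two edges. By~\eqref{eq:light}, the $d$ edges from $z_i$ to $L(z_i)$ each weigh at most $\min\{w(e_{2i-1}),w(e_{2i})\}$.

Suppose that $v\in L(z_i)\cap L(z_j)$ with $i<j$. The subpath $\pi(z_i,z_j)$ contains the two edges $e_{2i}$ and $e_{2j-1}$. Replacing it by $z_i,v,z_j$ and erasing any loops therefore increases neither the length nor the largest edge weight, and it decreases the number of missing edges. This contradicts the choice of $\pi$. So the sets $L(z_i)$ are disjoint, and $|L(\pi)|\ge d\lfloor\ell/2\rfloor\ge d\ell/3$.
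\end{proof}

\section{\texorpdfstring{$+6W$}{+6W} spanners}\label{sec:6w}

One construction serves for both items of Theorem~\ref{thm:main}, so we describe it for any $S\subseteq V$ with $|S|\ge2$ and any $c\ge0$. Given a graph $H$ with $H_0\subseteq H\subseteq G$, we say that
\begin{itemize}
\item a path $\pi_{st}$ with $s,t\in S$ is \emph{violated} if $d_H(s,t)>|\pi_{st}|+cW_{st}$;
\item a path $\pi$ \emph{improves} an ordered pair $p\in S\times V$ if $d_{H_0\cup\pi}(p)<d_H(p)$.
\end{itemize}
Note that $d_{H_0\cup\pi}(p)$ does not depend on $H$. Let $A_p$ be the list of violated paths that improve $p$, sorted by increasing $d_{H_0\cup\pi}(p)$, with ties broken arbitrarily. Its \emph{better half} consists of its first $\lceil|A_p|/2\rceil$ entries. Let $f(\pi)$ be the number of lists that have $\pi$ in their better half. A violated path is not contained in $H$, so it has $\phi(\pi)\ge1$.

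\begin{algorithm}[H]
\caption{Greedy spanner with parameters $S$, $c$, $d$}\label{alg:greedy}
\begin{algorithmic}[1]
\State $H\gets H_0$
\While{some path is violated}
  \State add to $H$ a violated path $\pi$ that maximizes $f(\pi)/\phi(\pi)$ for the current $H$
\EndWhile
\State \textbf{return} $H$
\end{algorithmic}
\end{algorithm}

An added path is never violated again. Hence the algorithm stops within $\binom{|S|}{2}$ rounds and returns a $+cW$-subsetwise spanner for $S$. Only its size needs proof.

\begin{lemma}\label{lem:halve}
Let $q>0$, and suppose that
\begin{equation}\label{eq:gain}
\text{whenever $H_0\subseteq H\subseteq G$, each violated path $\pi$ improves at least $q\,\phi(\pi)$ pairs.}
\end{equation}
Then Algorithm~\ref{alg:greedy} returns at most $nd+4n|S|\log|S|/q$ edges.
\end{lemma}

\begin{proof}
In any round, summing over the violated paths gives
\[
\sum_\pi f(\pi)\ \ge\ \frac12\sum_{p}|A_p|\ \ge\ \frac q2\sum_\pi\phi(\pi).
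\]
So the chosen path $\pi$ adds at most $\phi(\pi)\le 2f(\pi)/q$ edges. We pay for them by charging $2/q$ to each of the $f(\pi)$ lists that have $\pi$ in their better half.

Distances in $H$ never increase, so no path ever joins a list. If $A_p$ is charged, then $d_H(p)\le d_{H_0\cup\pi}(p)$ once $\pi$ is added. Thus $\pi$ and all entries after it leave $A_p$, and the list loses at least half its length. Each of the $n|S|$ lists is therefore charged at most $1+\log\binom{|S|}{2}\le2\log|S|$ times.
\end{proof}

\begin{proof}[Proof of Item 1 of Theorem~\ref{thm:main}]
Take $S=V$ and $c=6$. We verify~\eqref{eq:gain} with $q=d^2/3$. Let $\pi=\pi_{st}$ be violated, and write $W=W_{st}$. Let $s'$ be the start of the first missing edge of $\pi$, and let $t'$ be the end of the last. Fix $v\in L(\pi)$, say $v\in L(r)$ for an endpoint $r$ of a missing edge of $\pi$.

We claim that $\pi$ improves all $d$ pairs in $L(s')\times\{v\}$ or all $d$ pairs in $L(t')\times\{v\}$. Otherwise there are $a\in L(s')$ and $b\in L(t')$ such that $\pi$ improves neither $(a,v)$ nor $(b,v)$. By~\eqref{eq:light},
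\begin{align*}
d_H(a,v)&\le d_{H_0\cup\pi}(a,v)\le|\pi(s',r)|+2W, & d_H(s,a)&\le|\pi(s,s')|+W,\\
d_H(v,b)&\le d_{H_0\cup\pi}(v,b)\le|\pi(r,t')|+2W, & d_H(b,t)&\le|\pi(t',t)|+W,
\end{align*}
where the right column holds because $\pi(s,s')$ and $\pi(t',t)$ lie in $H_0$. Adding the four bounds gives $d_H(s,t)\le|\pi|+6W$, a contradiction.

Different vertices $v$ give different ordered pairs, so by Lemma~\ref{lem:nbr} the path $\pi$ improves at least $d\,|L(\pi)|\ge d^2\phi(\pi)/3$ pairs. Lemma~\ref{lem:halve} now bounds the size by $nd+12n^2\log n/d^2$, which is $O(n^{4/3}\log^{1/3}n)$ for $d=\lceil(n\log n)^{1/3}\rceil$.
\end{proof}

\section{\texorpdfstring{$+2W$}{+2W}-subsetwise spanners}\label{sec:2w}

\begin{proof}[Proof of Item 2 of Theorem~\ref{thm:main}]
Take $c=2$. We verify~\eqref{eq:gain} with $q=d/3$. Let $\pi=\pi_{st}$ be violated and let $v\in L(\pi)$. By~\eqref{eq:light}, an edge of $H_0$ of weight at most $W_{st}$ joins $v$ to $\pi$, so
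\[
d_{H_0\cup\pi}(s,v)+d_{H_0\cup\pi}(t,v)\ \le\ |\pi|+2W_{st}\ <\ d_H(s,t)\ \le\ d_H(s,v)+d_H(t,v).
\]
Hence $\pi$ improves $(s,v)$ or $(t,v)$. By Lemma~\ref{lem:nbr}, it improves at least $|L(\pi)|\ge d\,\phi(\pi)/3$ pairs. Lemma~\ref{lem:halve} bounds the size by $nd+12n|S|\log|S|/d$, which is $O(n\sqrt{|S|\log|S|})$ for $d=\lceil\sqrt{|S|\log|S|}\,\rceil$.
\end{proof}

\section{Removing the logarithmic factors}\label{sec:nolog}

The proof of Theorem~\ref{thm:main} is complete and does not depend on this section. For Theorem~\ref{thm:nolog}, we replace Lemma~\ref{lem:halve} by the unit-weight case of the following result, which rests on the minimax theorem and iterated rounding. We make no claim about running time here.

\begin{theorem}[Jiang, Munagala, and Wang {\cite[Theorem~1]{JMW20}}]\label{thm:jmw}
Suppose that each of $N\ge1$ voters has a complete and transitive weak preference order on the subsets of a finite set $C$, and weakly prefers every set to each of its subsets. Then for every $K>0$ there is a set $F\subseteq C$ with $|F|\le K$ such that, for every nonempty $F'\subseteq C$, fewer than $32N|F'|/K$ voters strictly prefer $F'$ to $F$.
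\end{theorem}

Our voters rank edge sets by shortest-path distance, as in a network design example of~\cite{JMW20}.

\begin{proof}[Proof of Theorem~\ref{thm:nolog}]
Suppose that~\eqref{eq:gain} holds. Let $C$ be the set of missing edges, and let the voters be the $N=n|S|$ pairs in $S\times V$. Voter $p$ ranks the sets $F\subseteq C$ by $d_{H_0\cup F}(p)\in[0,\infty]$, preferring smaller values. Take $F$ from Theorem~\ref{thm:jmw} with $K=32N/q$, and put $H=H_0\cup F$.

Suppose that a path $\pi$ is violated in $H$, and let $F'$ be its nonempty set of missing edges. The pairs that $\pi$ improves are exactly the voters who strictly prefer $F'$ to $F$. There are fewer than $32N|F'|/K=q\,\phi(\pi)$ of them, contrary to~\eqref{eq:gain}. So $H$ is a $+cW$-subsetwise spanner for $S$ with at most $nd+32n|S|/q$ edges.

Sections~\ref{sec:6w} and~\ref{sec:2w} established~\eqref{eq:gain} for every $d$. For $S=V$ and $c=6$ we have $q=d^2/3$, and $d=\lceil n^{1/3}\rceil$ gives $O(n^{4/3})$ edges. For $c=2$ we have $q=d/3$, and $d=\lceil\sqrt{|S|}\,\rceil$ gives $O(n\sqrt{|S|})$ edges.
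\end{proof}

\end{document}
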